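\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}

\newcommand{\BI}{\mathbf{I}}
\newcommand{\Urho}{\bar{\rho}_\succ}
\newcommand{\Ugamma}{\bar{\gamma}_\succ}
\newcommand{\gammaS}{\gamma_\succ}
\newcommand{\lo}{{\prec}\,x}
\newcommand{\hi}{{\succeq}\,x}

\title{A Short Proof of the Attentional Interference Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheung, Lin and Sheu (2026) show that one inequality, imposed at every alternative of every menu, determines which degrees of permeation and displacement are compatible with observed choice. We give a short geometric proof of their theorem. On each menu, the model generates the mixtures of finitely many types, one for each alternative. The slack in the inequality at an alternative is positive for that alternative's type and zero for all the others. The slacks are therefore the mixture weights, up to positive factors, which gives necessity and sufficiency together.
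\end{abstract}

\begin{quote}
\textbf{Keywords:} Limited Consideration, Stochastic Choice, Partial Identification, Barycentric Coordinates

\textbf{JEL:} D11, D80, D90
\end{quote}

\section{Introduction}

An advertisement can be ignored, can add to the options a consumer has in mind, or can push those options aside. An analyst who sees the advertisements and the purchases does not see which of these happened. What do the data say about how often each occurs?

\citet{CLS}, henceforth CLS, answer this question in their Attentional Interference Model, which builds on work on limited consideration \citep[e.g.,][]{MNO,MM,CMMS}. A stimulus is admitted with probability $\beta$. Once admitted, it replaces the decision maker's own consideration set with probability $\alpha$. The main theorem of CLS states that, for a given preference, $(\alpha,\beta)$ is compatible with the data exactly when it satisfies their Attentional Interference Inequality.

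Their proof, the only earlier one we know of, works by inversion. It establishes a product formula for cumulative choice probabilities and solves it for the internal cumulative rule, which comes out as a ratio. For necessity, it compares this ratio at adjacent alternatives and clears denominators, with a separate argument for the best alternative. For sufficiency, it builds an attention rule from differences of the ratios, checks the signs, sums the differences by telescoping, and substitutes the rule back into the model.

In this paper, we prove the full theorem without any of these steps. The inequality is nonlinear in the parameters, but it is affine in the choice probabilities. It is thus enough to evaluate it for decision makers who have a single alternative in mind. We rewrite its slack as a sum of two products, from which these values can be read off without calculation. A dimension count finishes the proof.

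The theorem belongs to CLS. We also reuse their observation that singleton consideration sets can produce any choice distribution, and our description of the types extends the reasoning behind their bounds for the best and worst alternatives. Viewing a stochastic choice model as a convex hull of types is familiar from \citet{MR}; \citet{Fiorini} and \citet{Stoye} use this view to give short proofs for random utility. The link between linear independence and identification of mixtures goes back at least to \citet{YS}, and \citet{KMMP} study the identification of behavioral types through invertibility. Barycentric coordinates are a standard tool. What we add is the rewriting of the inequality and the proof that it permits. No result from these papers is assumed.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:main} states the theorem, explains the argument, and draws two consequences from it. Section~\ref{sec:conclusion} concludes, and Appendix~\ref{app:proofs} contains the complete proofs.

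\section{The framework}\label{sec:model}

\subsection{Preliminaries}

The definitions in this section are those of CLS. The set of alternatives $X$ is finite, and $\mathcal{D}$ is an arbitrary collection of nonempty subsets of $X$, called menus. A preference $\succ$ is a strict linear order on $X$, and $\max A$ is the $\succ$-best element of a nonempty set $A$.

\begin{definition}[Attention and Choice Rules]
An attention rule $\mu$ assigns to each $S\in\mathcal{D}$ a probability distribution $\mu(\cdot|S)$ on the nonempty subsets of $S$. A choice rule $\rho$ assigns to each $S\in\mathcal{D}$ a probability distribution $\rho(\cdot|S)$ on $S$. The choice rule induced by $\mu$ and $\succ$ is
\[
\mu_\succ(x|S):=\sum_{A\subseteq S:\ \max A=x}\mu(A|S).
\]
\end{definition}

For a vector $f\in\mathbb{R}^S$ and $x\in S$, we abbreviate
\[
f(\lo):=\sum_{z\in S:\ z\prec x}f(z),\qquad f(\hi):=\sum_{z\in S:\ z\succeq x}f(z).
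\]
The upper cumulative rules are $\Urho(x|S):=\rho(\hi|S)$ for a choice rule $\rho$, and $\Ugamma(x|S):=\gammaS(\hi|S)$ for an attention rule $\gamma$.

\subsection{Attentional Process}

The model has two attention rules: the observed external stimuli $\gamma$ and the unobserved internal rule $\delta$. At a menu $S$, a presented set $R$ is drawn from $\gamma(\cdot|S)$ and an internal set $T$ is drawn independently from $\delta(\cdot|S)$. Independently of both draws, one of three events occurs:
\begin{itemize}
\item With probability $1-\beta$, $R$ is \emph{blocked}, and $T$ is considered.
\item With probability $\alpha\beta$, $R$ is \emph{admitted} and \emph{displaces} $T$, and $R$ is considered.
\item With probability $(1-\alpha)\beta$, $R$ is \emph{admitted} and $T$ is retained, and $T\cup R$ is considered.
\end{itemize}
The best considered alternative is then chosen. The parameters $\beta$ and $\alpha$ measure \emph{permeation} and \emph{displacement}, respectively.

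\begin{definition}[Attentional Interference Model]
The tuple $(\succ,\alpha,\beta,\delta)$ represents $(\rho,\gamma)$ if $\rho=\mu_\succ$, where $\mu$ is the distribution of the considered set:
\[
\mu(A|S)=(1-\beta)\,\delta(A|S)+\alpha\beta\,\gamma(A|S)+(1-\alpha)\beta\sum_{(R,T):\ R\cup T=A}\gamma(R|S)\,\delta(T|S).
\]
\end{definition}

\section{Revealed Attentional Interference}\label{sec:main}

The parameter space is $\mathcal{A}:=[0,1]\times[0,1)$, as in CLS. For a preference $\succ$, the set to be characterized is
\[
\BI_\succ(\rho,\gamma):=\{(\alpha,\beta)\in\mathcal{A}:\ (\succ,\alpha,\beta,\delta)\text{ represents }(\rho,\gamma)\text{ for some }\delta\}.
\]

\subsection{Identification}

\begin{definition}[Attentional Interference Inequality]
A pair $(\alpha,\beta)$ satisfies (AII) if, with all functions evaluated at $(x|S)$,
\begin{equation}\tag{AII}
\alpha\beta\Big(\rho(1-\Ugamma)+\gammaS(\Urho-\beta)\Big)\le\rho(1-\beta\Ugamma)+\beta\gammaS(\Urho-1)
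\end{equation}
for every $x\in S\in\mathcal{D}$.
\end{definition}

Let $w_S$ and $b_S$ be the worst and best alternatives in $S$. The \emph{weak bounds} require that, for every $S\in\mathcal{D}$,
\begin{align}
\alpha\beta\,\gammaS(w_S|S)&\le\rho(w_S|S),\tag{WB-w}\\
\beta\,\gammaS(b_S|S)&\le\rho(b_S|S).\tag{WB-b}
\end{align}
CLS write these with ratios and the convention $a/0=\infty$, which is equivalent.

\begin{thm}[\citealp{CLS}, Theorem 1]\label{thm:main}
For every $\mathcal{D}$, every $(\rho,\gamma)$ and every $\succ$,
\[
\BI_\succ(\rho,\gamma)=\{(\alpha,\beta)\in\mathcal{A}:\ \text{(AII) holds}\}.
\]
If every menu in $\mathcal{D}$ has two elements, then
\[
\BI_\succ(\rho,\gamma)=\{(\alpha,\beta)\in\mathcal{A}:\ \text{(WB-w) and (WB-b) hold}\}.
\]
\end{thm}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

To see the idea, fix a menu and call the best element of the internal set the decision maker's \emph{type}. Write $p_y$ for the choice distribution of type $y$. This type makes (WB-w) look tight everywhere below $y$: there, choice probabilities equal $\alpha\beta\gammaS$. It makes (WB-b) look tight everywhere above $y$: there, they equal $\beta\gammaS$. Either fact forces equality in (AII). So the inequality at $x$ binds for every type except $x$, and it describes the facet opposite $p_x$ in the simplex spanned by the types.

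For example, let $S=\{1,2,3\}$ with $3\succ2\succ1$, let $\gammaS(\cdot|S)$ be uniform, and let $\alpha=\beta=\frac12$. The types are
\[
p_1=\tfrac1{12}(8,2,2),\qquad p_2=\tfrac1{12}(1,9,2),\qquad p_3=\tfrac1{12}(1,1,10).
\]
At alternatives $1$, $2$ and $3$, (AII) reads
\[
\rho(1|S)\ge\tfrac1{12},\qquad 14\rho(2|S)-2\rho(1|S)\ge1,\qquad \rho(3|S)\ge\tfrac16.
\]
These are the three sides of the triangle with vertices $p_1,p_2,p_3$. The first and the last are the weak bounds. A binary menu has no middle alternative, and so it has no other constraint.

The restriction $\beta<1$ keeps the simplex from collapsing, and it cannot simply be dropped. At $\alpha=\beta=1$, (AII) holds with equality for all data, whereas the model requires $\rho=\gammaS$.

\subsection{Internal Choice and Displacement}

Two further facts from CLS follow quickly from the same argument. Fix a menu $S$. Let $F_x(p)$ denote the right side of (AII) minus its left side at $(x|S)$, with $p$ in place of $\rho(\cdot|S)$. The first fact is that this slack measures the share of type $x$. It restates the cumulative formula that CLS obtain by inversion.

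\begin{coro}[Revealed Internal Choice]\label{cor:internal}
If $(\alpha,\beta)\in\mathcal{A}$ and $(\succ,\alpha,\beta,\delta)$ represents $(\rho,\gamma)$, then
\[
\delta_\succ(x|S)=\frac{F_x(\rho(\cdot|S))}{F_x(p_x)}\qquad\text{for all }x\in S\in\mathcal{D}.
\]
\end{coro}

The second fact is Theorem 2 of CLS. Geometrically, it says that the simplex grows when displacement falls, which can be checked at the vertices.

\begin{coro}[Lowering Displacement]\label{cor:mono}
If $(\alpha,\beta)\in\BI_\succ(\rho,\gamma)$ and $0\le\alpha'<\alpha$, then $(\alpha',\beta)\in\BI_\succ(\rho,\gamma)$.
\end{coro}

\section{Conclusion}\label{sec:conclusion}

Once the preference, the stimuli and the parameters are fixed, the Attentional Interference Model generates a simplex of choice distributions on each menu. The slacks in (AII) are its barycentric coordinates, up to positive factors. This explains why there is one inequality per alternative, why these inequalities are sufficient, and why the weak bounds are sharp on binary menus.

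\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix $(\alpha,\beta)\in\mathcal{A}$. Since $\delta$ can be chosen menu by menu, it suffices to treat one menu $S$. Let $g:=\gammaS(\cdot|S)$ and $H:=\{p\in\mathbb{R}^S:\sum_z p(z)=1\}$.

\medskip\noindent\textsc{The types.}
For $y\in S$, let $p_y\in H$ be the distribution of the choice when $T=\{y\}$. The choice depends on $T$ only through $\max T$, so
\begin{equation}\label{eq:mix}
\mu_\succ(\cdot|S)=\sum_{y\in S}\delta_\succ(y|S)\,p_y.
\end{equation}
Every distribution on $S$ equals $\delta_\succ(\cdot|S)$ for some $\delta$ supported on singletons. Hence the model generates exactly the convex combinations of the $p_y$.

Suppose $T=\{y\}$. An alternative $z\prec y$ is chosen exactly when $\max R=z$ and $R$ displaces $T$. An alternative $z\succ y$ is chosen exactly when $\max R=z$ and $R$ is admitted. Finally, $y$ is chosen whenever $R$ is blocked, or is admitted with $\max R=y$. Thus
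\begin{equation}\label{eq:types}
p_y(z)=\alpha\beta g(z)\ \ (z\prec y),\qquad
p_y(z)=\beta g(z)\ \ (z\succ y),\qquad
p_y(y)\ge1-\beta+\beta g(y).
\end{equation}

\medskip\noindent\textsc{The inequality.}
For $x\in S$ and $p\in H$, the right side of (AII) minus its left side, with $p$ in place of $\rho(\cdot|S)$, is
\[
F_x(p)=p(x)\big[1-\beta g(\hi)-\alpha\beta g(\lo)\big]-\beta g(x)\big[\alpha p(\hi)+p(\lo)-\alpha\beta\big].
\]
This is affine in $p$. Put $u:=p-\alpha\beta g$ and $v:=p-\beta g$. Since $p$ and $g$ each sum to one, the two brackets equal $v(\hi)+u(\lo)$ and $\alpha v(\hi)+u(\lo)$. Therefore
\begin{equation}\label{eq:slack}
F_x(p)=u(x)\,v(\hi)+v(x)\,u(\lo).
\end{equation}

\medskip\noindent\textsc{The inequality at the types.}
Take $p=p_y$. By \eqref{eq:types}, $u$ vanishes below $y$ and $v$ vanishes above $y$. So \eqref{eq:slack} gives $F_x(p_y)=0$ for $x\ne y$. It also gives $F_y(p_y)=u(y)v(y)$, which is positive because $u(y)\ge v(y)\ge1-\beta>0$. As $F_x$ is affine, for any real weights $(d_y)_{y\in S}$ summing to one,
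\begin{equation}\label{eq:bary}
F_x\Big(\sum_{y\in S}d_y\,p_y\Big)=d_x\,F_x(p_x),\qquad\text{with }F_x(p_x)>0.
\end{equation}
In particular, the weights are determined by the point, so the $|S|$ points $p_y$ are affinely independent. Since $\dim H=|S|-1$, their affine hull is $H$. Hence $\rho(\cdot|S)=\sum_y d_y\,p_y$ for unique real weights summing to one. The model generates $\rho(\cdot|S)$ if and only if every $d_x\ge0$. By \eqref{eq:bary}, this holds if and only if every $F_x(\rho(\cdot|S))\ge0$, which is (AII) on $S$.

\medskip\noindent\textsc{Binary menus.}
Take $p=\rho(\cdot|S)$. The entries of $v$ sum to $1-\beta>0$ and those of $u$ sum to $1-\alpha\beta>0$. By \eqref{eq:slack},
\[
F_{w_S}(p)=(1-\beta)\,u(w_S),\qquad F_{b_S}(p)=(1-\alpha\beta)\,v(b_S).
\]
So (AII) at $w_S$ is (WB-w), and (AII) at $b_S$ is (WB-b). If $|S|=2$, there are no other alternatives. \qed

\subsection{Proofs of Corollaries~\ref{cor:internal} and~\ref{cor:mono}}

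Corollary~\ref{cor:internal} follows by applying \eqref{eq:bary} to \eqref{eq:mix}.

For Corollary~\ref{cor:mono}, fix $S$. Let $u'$ and $F'_x$ be defined with $\alpha'$ in place of $\alpha$, and note that $v$ does not depend on $\alpha$. The vector $\rho(\cdot|S)$ is a convex combination of the types $p_y$ for $(\alpha,\beta)$, and $F'_x$ is affine. By Theorem~\ref{thm:main}, it suffices to show that $F'_x(p_y)\ge0$ for all $x,y\in S$.

Take $p=p_y$. By \eqref{eq:types}, $u'\ge u\ge0$ on $S$, and $v(z)\ge0$ for $z\succeq y$. If $x\succeq y$, then every factor in \eqref{eq:slack} is nonnegative. If $x\prec y$, then $u'$ and $v$ are both multiples of $g$ on $\{z\in S:z\preceq x\}$. Hence $v(x)\,u'(\lo)=u'(x)\,v(\lo)$, and
\[
F'_x(p_y)=u'(x)\big[v(\hi)+v(\lo)\big]=(1-\beta)\,u'(x)\ge0.
\]
This proves the corollary. \qed

\begin{thebibliography}{9}

\bibitem[Cattaneo et~al.(2020)]{CMMS}
Cattaneo, M.~D., Ma, X., Masatlioglu, Y., \& Suleymanov, E. (2020). A random attention model. \emph{Journal of Political Economy}, 128, 2796--2836.

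\bibitem[Cheung, Lin and Sheu(2026)]{CLS}
Cheung, P.~H.~Y., Lin, Y.-H., \& Sheu, C.-H. (2026). Revealed attentional interference. arXiv:2607.13974.

\bibitem[Fiorini(2004)]{Fiorini}
Fiorini, S. (2004). A short proof of a theorem of Falmagne. \emph{Journal of Mathematical Psychology}, 48, 80--82.

\bibitem[Kops et~al.(2026)]{KMMP}
Kops, C., Manzini, P., Mariotti, M., \& Pasichnichenko, I. (2026). Identifying behavioral types. arXiv:2602.10756.

\bibitem[Manzini and Mariotti(2014)]{MM}
Manzini, P., \& Mariotti, M. (2014). Stochastic choice and consideration sets. \emph{Econometrica}, 82, 1153--1176.

\bibitem[Masatlioglu et~al.(2012)]{MNO}
Masatlioglu, Y., Nakajima, D., \& Ozbay, E.~Y. (2012). Revealed attention. \emph{American Economic Review}, 102, 2183--2205.

\bibitem[McFadden and Richter(1990)]{MR}
McFadden, D., \& Richter, M.~K. (1990). Stochastic rationality and revealed stochastic preference. In \emph{Preferences, Uncertainty, and Optimality}. Westview Press.

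\bibitem[Stoye(2019)]{Stoye}
Stoye, J. (2019). Revealed stochastic preference: A one-paragraph proof and generalization. arXiv:1810.10604.

\bibitem[Yakowitz and Spragins(1968)]{YS}
Yakowitz, S.~J., \& Spragins, J.~D. (1968). On the identifiability of finite mixtures. \emph{Annals of Mathematical Statistics}, 39, 209--214.

\end{thebibliography}

\end{document}
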